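\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}} \newcommand{\QQ}{\mathbb{Q}} \newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}} \newcommand{\FF}{\mathbb{F}} \newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}} \newcommand{\N}{\mathcal{N}} \newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}} \newcommand{\K}{\mathcal{K}} \newcommand{\B}{\mathcal{B}}
\newcommand{\Gev}{\Gamma_{\rm ev}}
\DeclareMathOperator{\Tr}{Tr} \DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt} \DeclareMathOperator{\Dih}{Dih}
\def\be{\begin{equation}} \def\ee{\end{equation}}

\begin{document}

\begin{center}
{\LARGE Non-abelian Orbifold K3s and the Mathieu Group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
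\end{center}

\vspace{6mm}

\noindent{\bf Abstract:} Gaberdiel and Volpato showed that a K3 sigma-model which is a
cyclic orbifold of $\mathbb{T}^4$ is `exceptional': its symmetries do not fit into
$\MM_{24}$. We determine what happens for arbitrary finite orbifold groups, allowing
asymmetric actions, shifts and discrete torsion. The K3 models that arise form exactly 17
families, eight with a cyclic and nine with a non-abelian group. Five of the latter are
isolated asymmetric models. If the torus model is irrational, the K3 model determines the
torus and the group, and its full symmetry group can be read off from them. We deduce that,
apart from at most finitely many models, a torus orbifold is exceptional if and only if it is
a cyclic torus orbifold. The orbifold by $SL_2(5)$ is an exactly solvable K3 model with
trivial symmetry group.

\section{Introduction}

The coefficients of the K3 elliptic genus are dimensions of representations of the Mathieu
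group $\MM_{24}$. This was observed by Eguchi, Ooguri and Tachikawa \cite{EOT} and proved by
Gannon \cite{Gannon}. The symmetries of K3 sigma-models do not account for it directly, since
they are governed by the Conway group ${\rm Co}_0$ \cite{GHV}, and some models have symmetries
that lie outside $\MM_{24}$. Gaberdiel and Volpato \cite{GV} traced many of these `exceptional'
models to a common source. They proved that every K3 model which is an orbifold of a torus
model by a cyclic group is exceptional, and they constructed an asymmetric $\ZZ_5$ orbifold
with symmetry group $5^{1+2}:\ZZ_4$.

Their argument rests on the quantum symmetry, which undoes a cyclic orbifold. A non-abelian
orbifold cannot be undone in this way, and it is then unclear both which K3 models arise and
whether they are exceptional. Parts of the first question have been answered. Wendland
\cite{Wendland} located the geometric orbifolds, including four non-abelian ones, in the K3
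moduli space, using the classification of Fujiki \cite{Fujiki}. Volpato \cite{Volpato}
classified the symmetry groups of torus models and their cyclic orbifolds. Baykara, Tarazi and
Vafa \cite{BTV} identified the K3 models given by the quasicrystalline \cite{HMV} orbifolds of
order $5$, $8$, $10$ and $12$. The symmetries and defects that a cyclic orbifold inherits from
the torus are described in \cite{AGV}.

Here we treat all finite groups. We show that the torus orbifold K3s form exactly 17 families
(section~\ref{sec:class}). Five of them are isolated non-abelian asymmetric orbifolds, which we
have not found in the literature. The main difficulty is that a group of lattice automorphisms
may lift to the conformal field theory in several ways \cite{HM}, and that level matching does
not decide which lifts can be gauged \cite{FV}. (Anomalies of non-abelian asymmetric orbifolds
have recently been studied in \cite{FLT,DF}.) We then show that an irrational torus orbifold has
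no symmetries beyond those visible in the orbifold construction (section~\ref{sec:sym}). This
gives the full symmetry group of the generic member of every family. Finally we prove that the
theorem of \cite{GV} extends to all abelian groups, and that among torus orbifolds its converse
holds with at most finitely many exceptions (section~\ref{sec:exc}).

As in \cite{GV}, we take the standard properties of orbifolds and of the K3 moduli space for
granted. Those we need are listed in the next section.

\section{Torus models and their orbifolds}\label{sec:review}

By a symmetry of a model $\C$ we mean an automorphism that fixes the $\N=(4,4)$ algebra and the
spectral flow operators; these form the group $\Sym(\C)$. An isomorphism between models is
allowed to rotate the supercharges. We write $Q_{4m}$ for the binary dihedral group of order
$4m$, and $2T$, $2O$, $2I\cong SL_2(5)$ for the binary polyhedral groups. The groups $\Alt_n$ and
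$\Dih_n$ are alternating of degree $n$ and dihedral of order $n$, while $A_n$ and $D_n$ are root
lattices.

\subsection{Torus models}\label{sec:torus}

A torus model $\T$ is given by its Narain lattice $\Gamma\cong\Gamma^{4,4}$, together with the
splitting $\Gamma\otimes\RR=\Pi_L\oplus\Pi_R$. Its symmetry group is \cite{Volpato}
\be
\Sym(\T)=U.\,G_0\ ,\qquad U=\Hom(\Gamma,U(1))\ ,\qquad
G_0={\rm O}(\Gamma)\cap\bigl(SU(2)_L\times SU(2)_R\bigr)\ .
\ee
If $\rho_L$ and $\rho_R$ are the two doublets, then $\Gamma\otimes\CC=2\rho_L\oplus2\rho_R$. We
call $\T$ {\em irrational} if $\lambda_L^2\notin\QQ$ for some $\lambda\in\Gamma$. Otherwise
$\Pi_L$ is a rational subspace, so all but countably many torus models are irrational.

Equivalently, $\T$ is given by a positive four-plane $\Pi\subset\Gev\otimes\RR$, where
$\Gev\cong\Gamma^{4,4}$ is the lattice of even D-brane charges. Triality identifies
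${\rm SO}^+(\Gamma)/\pm1$ with ${\rm SO}^+(\Gev)/\pm1$ \cite{NW}. We use the following results
of \cite{Volpato}. The group $G_0/\pm1$ is the pointwise stabiliser of $\Pi$ in
${\rm SO}^+(\Gev)$, and it acts on $\Pi^\perp$ as $\rho_L\otimes\rho_R$. For a subgroup $H$ of it,
the orthogonal complement of $\Gev^H$ is $\Delta(-1)$ for a root lattice $\Delta$ of rank at
most four, and $H$ lies in the even Weyl group $W^+(\Delta)$.\footnote{The complement embeds in
$E_8$, with $H$ acting trivially on the orthogonal directions, and the pointwise stabiliser of a
subspace in $W(E_8)$ is generated by reflections.} We call $\Delta$ the {\em type} of $H$. In the
cases
\be\label{types}
\begin{array}{c|ccccccccc}
\Delta & 0 & A_1^2 & A_2 & A_1^3 & A_1A_2 & A_3 & A_4 & A_1A_3 & A_1^2A_2\\ \hline
2.W^+(\Delta) & \ZZ_2&\ZZ_4&\ZZ_6&Q_8&Q_{12}&2T&2I&2O&Q_{24}
\end{array}
\ee
the preimage $2.W^+(\Delta)\subset G_0$ projects injectively to each of the two $SU(2)$ factors.

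\subsection{Orbifolds}

Let $G\subset\Sym(\C)$ be finite, let $\C^G$ be the invariant subtheory, and put
$\hat G=\Hom(G,U(1))$. We use four standard facts.
\begin{itemize}
\item[(O1)] The orbifold $\C/G$ exists if and only if the anomaly $\alpha\in H^4(G,\ZZ)$
vanishes, and the choices of discrete torsion are then labelled by $H^2(G,U(1))$. The anomaly is
compatible with restriction and constant in families. For cyclic $G$ its vanishing is level
matching. If $G'$ is normal in $G$, then $\C/G=(\C/G')/(G/G')$. See \cite{FV,BT}.
\item[(O2)] Every consistent theory that contains $\C^G$, with the same stress tensor, is
isomorphic to an orbifold of $\C$ by a subgroup of $G$, through a map that is the identity on
$\C^G$. The automorphisms of $\C$ that fix $\C^G$ pointwise form the group $G$, and those of
$\C/G$ form the quantum symmetry group $\hat G$. See \cite{DVVV,Ostrik,DS,GK}.
\item[(O3)] An orbifold of a torus or K3 model is a torus model if its Witten index vanishes,
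and is a K3 model, with index $24$, otherwise \cite{NW}.
\item[(O4)] The symmetry group of the K3 model defined by $\Pi\subset\Gamma^{4,20}\otimes\RR$ is
the pointwise stabiliser of $\Pi$ in ${\rm O}(\Gamma^{4,20})$ \cite{GHV}.
\end{itemize}
We apply (O2) to irrational theories. This is usual in the physics literature, but we do not
derive it from a set of axioms. It enters only from section~\ref{sec:sym} onwards.

A {\em torus orbifold} is a K3 model of the form $\T/G$, for any finite $G\subset\Sym(\T)$ and any
discrete torsion. A K3 model is {\em exceptional} if there is no embedding of its symmetry group
in $\MM_{24}$ under which the trace $\Tr_{\bf 24}$ over the RR ground states becomes the
permutation character. The cyclic torus orbifolds are exceptional in this sense, because the
traces of the quantum symmetries that lead back to a torus are incompatible with such an
embedding \cite[section~4]{GV}.

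\section{Classification of torus orbifolds}\label{sec:class}

We call a pair $(\T,G)$ {\em reduced} if $G\neq1$ and both $\rho_L$ and $\rho_R$ are faithful
representations of $G$. Its type is the type of $\pm G/\pm1$.

\medskip
\noindent{\bf Theorem 1:} {\it Every torus orbifold $\T'/G'$ is isomorphic to $\T/G$ for a
reduced pair $(\T,G)$ in which $G$ is a quotient of $G'$. Up to isomorphism, the anomaly-free
reduced pairs form exactly 17 connected families, one for each row of table~\ref{tab}. Each such
pair has a unique orbifold, and this is a K3 model.}

\begin{table}[htb]
\[
\begin{array}{c|c|c|ccc|c}
G & \Delta & \text{moduli} & \hat G & U^G & N_0/G & \Sym(\T/G)\\ \hline
\ZZ_2 & 0 & 16 & \ZZ_2 & \ZZ_2^8 & 1 & \text{order } 512\\
\ZZ_3 & A_2 & 8 & \ZZ_3 & \ZZ_3^4 & \ZZ_2 & \text{order } 486\\
\ZZ_4 & A_1^2 & 8 & \ZZ_4 & \ZZ_2^4 & 1 & \text{order } 64\\
\ZZ_6 & A_2 & 8 & \ZZ_6 & 1 & 1 & \text{order } 6\\
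\ZZ_5 & A_4 & 0 & \ZZ_5 & \ZZ_5^2 & \ZZ_4 & \text{order } 500\\
\ZZ_8 & A_1A_3 & 0 & \ZZ_8 & \ZZ_2^2 & \ZZ_2 & \text{order } 64\\
\ZZ_{10} & A_4 & 0 & \ZZ_{10} & 1 & \ZZ_2 & \text{order } 20\\
\ZZ_{12} & A_1^2A_2 & 0 & \ZZ_{12} & 1 & \ZZ_2 & \text{order } 24\\ \hline
Q_8 & A_1^3 & 4 & \ZZ_2^2 & \ZZ_2^2 & 1 & \ZZ_2^4\\
Q_8 & A_3 & 4 & \ZZ_2^2 & \ZZ_2^4 & \ZZ_3 & \B\\
Q_{12} & A_1A_2 & 4 & \ZZ_4 & 1 & 1 & \ZZ_4\\
2T & A_3 & 4 & \ZZ_3 & 1 & 1 & \ZZ_3\\
Q_{16} & A_1A_3 & 0 & \ZZ_2^2 & \ZZ_2^2 & 1 & \ZZ_2\times\Dih_8\\
Q_{20} & A_4 & 0 & \ZZ_4 & 1 & 1 & \ZZ_4\\
Q_{24} & A_1^2A_2 & 0 & \ZZ_2^2 & 1 & 1 & \ZZ_2^2\\
2O & A_1A_3 & 0 & \ZZ_2 & 1 & 1 & \ZZ_2\\
2I & A_4 & 0 & 1 & 1 & 1 & 1
\end{array}
\]
\caption{The 17 families. The last four columns describe the symmetries of a generic member and
are derived in sections~\ref{sec:sym} and~\ref{sec:exc}. Here $N_0$ is the normaliser of $G$ in
$G_0$, and $\B$ is the Borel subgroup of $PSL_3(4)$, of order $192$.}\label{tab}
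\end{table}

\medskip
A first consequence is that the result of \cite{GV} holds for a wider class of groups. If $G'$
has none of the eight non-abelian groups of the table as a quotient, then the reduced group is
cyclic. In particular:

\medskip
{\sl A K3 model that is an orbifold of a torus model by an abelian group, or by a group of odd
order, is a cyclic torus orbifold and hence exceptional.}

\medskip
The sixteen groups in the table are the same as in Katsura's list for generalised Kummer surfaces
in positive characteristic \cite{Katsura}. The rest of this section contains the proof of the
theorem.

\subsection{Reduction to subgroups of $SU(2)$}\label{sec:red}

Suppose that the kernel $G''$ of $\rho_L$ on $G'$ is non-trivial. The orbifold $\T'/G''$ still
contains the left-moving free fermions. Their zero modes force its Witten index to vanish, so it
is a torus model. The group $G'/G''$ acts faithfully on it, and $\T'/G'=(\T'/G'')/(G'/G'')$. The
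same applies to the kernel of $\rho_R$. Each step lowers the order of the group, so we arrive at
a reduced pair. The group cannot become trivial, since the orbifold is a K3 model.

Now let $(\T,G)$ be reduced. Then $G$ is a finite subgroup of $SU(2)$, and $1-g$ is invertible on
$\Gamma\otimes\QQ$ for all $g\neq1$. If $g$ has order $n$, its eigenvalues on $\Gamma$ are
primitive $n$-th roots of unity, each of even multiplicity. Since the characteristic polynomial is
rational, there are two possibilities. Either $n\in\{2,3,4,6\}$ and $\tr\rho_L(g)=\tr\rho_R(g)$, or
$n\in\{5,8,10,12\}$ and the two traces are distinct Galois conjugates. The subgroups of $SU(2)$ with
only these element orders are the sixteen groups of table~\ref{tab}.

All of them have $H^2(G,U(1))=0$, so there is no discrete torsion. A commuting pair
$(a,b)\neq(1,1)$ generates a cyclic group $\langle c\rangle$. By modular covariance its contribution
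to the Witten index of $\T/G$ is
\be
\frac{1}{|G|}\,\bigl(2-\tr\rho_L(c)\bigr)\bigl(2-\tr\rho_R(c)\bigr)>0\ .
\ee
The pair $(1,1)$ contributes zero. Hence the orbifold, if it exists, is a K3 model.

\subsection{The action on the lattice}

Put $H=\pm G/\pm1$. The rank $r$ of $\Delta$ is $4-\dim(\rho_L\otimes\rho_R)^G$. It is $0$ for $\ZZ_2$,
it is $2$ for $\ZZ_3$, $\ZZ_4$, $\ZZ_6$, it is $3$ for $Q_8$, $Q_{12}$, $2T$, and it is $4$ otherwise. For
$r\le3$ the possible types follow from (\ref{types}) and the condition $H\subset W^+(\Delta)$. Only
$Q_8$ admits two types.

For $r=4$ the group $G$ contains an element of order $5$, $8$ or $12$. On $\rho_L\otimes\rho_R$ this
element has characteristic polynomial
\be
x^4+x^3+x^2+x+1\ ,\qquad (x+1)^2(x^2+1)\ ,\qquad (x+1)^2(x^2+x+1)\ ,
\ee
respectively. In a product of Weyl groups of type $A$, only the Coxeter elements have no fixed
vector. In $W(D_4)$ the elements without a fixed vector have polynomial $(x+1)^4$, $(x^2+1)^2$ or
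$(x+1)^2(x^2-x+1)$. Thus $\Delta=A_4$, $A_1A_3$ or $A_1^2A_2$, with $W^+(\Delta)=\Alt_5$, $S_4$ or
$\Dih_{12}$. In every row of the table, $W^+(\Delta)$ has exactly one conjugacy class of subgroups
isomorphic to $H$.

The primitive sublattice $\Delta(-1)\subset\Gev$ exists and is unique up to ${\rm O}(\Gev)$. For
$r\le3$ this is \cite[Theorem~1.14.4]{Nikulin}. For $r=4$ its complement lies in the genus of $\Delta$.
These three genera, of determinant $5$, $8$ and $12$, consist of a single class \cite{Nipp}. The
isometries of the discriminant form are generated by $-1$ and, for $A_1^2A_2$, the exchange of the
two $A_1$ factors. They all come from ${\rm O}(\Delta)$, so the gluing is unique. For $r>0$ the
sublattice is preserved by reflections in vectors of norm $2$ and of norm $-2$, so it is also unique
up to ${\rm SO}^+(\Gev)$.

By triality, each row therefore corresponds to exactly one action of $G$ on $\Gamma$, up to T-duality.
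The torus models admitting this action are the positive four-planes in $\Delta^\perp\otimes\RR$. They
form a connected family of dimension $4(4-r)$.

\subsection{Lifts and anomalies}\label{sec:lifts}

To act on $\T$, the group $G$ must be lifted from ${\rm O}(\Gamma)$ to $\Sym(\T)$. The obstruction lies
in $H^2(G,U)=H^3(G,\Gamma)$. If it vanishes, the lifts up to conjugation by $U$ form an affine space
over $H^1(G,U)=H^2(G,\Gamma)$. None of this depends on the moduli.

The cohomology of $G$ has period four \cite{Brown}, and $\Gamma^G=0$. Hence
\be
H^3(G,\Gamma)\cong\Gamma_G\ ,\qquad H^1(G,\Gamma)\cong U^G=\Hom(\Gamma_G,U(1))\ ,
\ee
where $\Gamma_G=\Gamma/\sum_g(1-g)\Gamma$. If $G$ contains $-1$ and an element of odd prime order $p$,
then $\Gamma_G$ is killed by both $2$ and $p$, and so vanishes. Thus $2I$, $2O$ and $Q_{24}$ can be
lifted. Each of the 17 actions is a restriction of one of these three, so lifts always exist.

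The anomaly of a lift lies in $H^4(G,\ZZ)=\ZZ_{|G|}$, and restriction to a subgroup $C$ is the
surjection onto $\ZZ_{|C|}$. Let $g$ have order $n$ and rotation angles $2\pi\theta_L$, $2\pi\theta_R$,
with $0<\theta_{L,R}\le\frac12$. The $g$-twisted NS-NS ground states have weights
$(\theta_L,\theta_R)\in(\frac1n\ZZ)^2$, so level matching holds for every cyclic subgroup. Therefore
\be\label{half}
\alpha=0\ \text{ if all Sylow subgroups are cyclic,}\qquad
\alpha\in\{0,\tfrac12|G|\}\ \text{ otherwise.}
\ee
In the second case $\alpha$ vanishes if and only if it vanishes on a Sylow 2-subgroup.

In twelve of the rows there is a single lift, and it is anomaly-free:
\begin{itemize}
\item[(i)] The cyclic groups, $Q_{12}$ and $Q_{20}$ have cyclic Sylow subgroups. For cyclic $C$ the
group $H^2(C,\Gamma)$ is a quotient of $\Gamma^C=0$. Hence $H^2(G,\Gamma)=0$, and $\alpha=0$ by
(\ref{half}).
\item[(ii)] Let $Q_8$ act by left multiplication on the torus $\HH/L$, with
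$L=\ZZ+\ZZ i+\ZZ j+\ZZ k$ and vanishing B-field. This action is geometric, hence anomaly-free. The
lattice $\Gamma=L\oplus L^*$ is induced from the centre, so $H^2(Q_8,\Gamma)=0$ by Shapiro's lemma.
We show below that $H^2(Q_8,\Gamma)\neq0$ in type $A_3$, so this is type $A_1^3$.
\item[(iii)] The group $Q_{24}$ has normal subgroups of orders $2$ and $3$, neither of which fixes a
vector. The first kills the odd part of $H^2(G,\Gamma)$ and the second kills the even part. Since
$A_1^2A_2$ does not contain $A_3$, the Sylow subgroup $Q_8$ has type $A_1^3$, and $\alpha=0$ by (ii).
\end{itemize}

\subsection{The five cases with several lifts}\label{sec:five}

There remain $Q_8$ of type $A_3$, $2T$, $2I$, $Q_{16}$ and $2O$. For these we need to know how the
anomaly depends on the lift. If $x$ is a lift and $t,t'\in H^2(G,\Gamma)$, then (see the appendix)
\be\label{quad}
\alpha(x+t+t')-\alpha(x+t)-\alpha(x+t')+\alpha(x)=\pm\,t\cup t'\ ,
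\ee
where the cup product uses the bilinear form of $\Gamma$. Since $\Gamma$ is unimodular, Tate duality
and periodicity \cite[chapter~VI]{Brown} imply that this pairing is perfect. Together with
(\ref{half}), this makes $\alpha$ a non-degenerate $\ZZ_2$-valued quadratic function on the set of
lifts. We shall show that each of its two level sets is a single orbit under dualities.

Let $F=\QQ(\sqrt5)$ and $\delta=\sqrt5$, or $F=\QQ(\sqrt2)$ and $\delta=2\sqrt2$. The Hamilton
quaternions over $F$ are unramified at all finite places. Choose a maximal order containing $2I$ or
$2O$, respectively, and equip it with the form
\be
(x,y)={\rm Tr}_{F/\QQ}\bigl(\delta^{-1}(x\bar y+y\bar x)\bigr)\ .
\ee
The form is even. It is unimodular because $\delta$ generates the different of $F$, and it has
signature $(4,4)$ because the conjugates of $\delta$ have opposite signs. We take this lattice as
$\Gamma$, with $\Pi_L$ and $\Pi_R$ given by the two real embeddings. Left multiplication realises the
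reduced actions of $2I\supset2T\supset Q_8$ and of $2O\supset Q_{16}$. Right multiplication by $2I$ or
$2O$ commutes with these and preserves $\Pi_L$ and $\Pi_R$ with their orientations. It therefore acts
by dualities that permute the lifts and preserve $\alpha$. A right multiplication of order $3$ or $5$
satisfies the corresponding cyclotomic equation on $\Gamma$, and hence on every cohomology group.

Let $G=Q_8$ or $Q_{16}$, and let $C=\langle g\rangle$ be cyclic of index two. The groups
$H^q(C,\Gamma)$ vanish for even $q$ and equal $A=\Gamma/(1-g)\Gamma$ for odd $q$. The Hochschild--Serre
spectral sequence then gives $H^2(G,\Gamma)=H^1(G/C,A)$. The group $A$ has exponent two and order
$\det(1-g)$, which is $16$ for $Q_8$ and $4$ for $Q_{16}$. Right multiplication by an element of order
$5$ or $3$ makes $A$ a line over $\FF_{16}$ or $\FF_4$. A linear involution of such a line is trivial.
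Thus
\be\label{H2}
H^2(Q_8,\Gamma)\cong\Gamma_{Q_8}\cong\ZZ_2^4\ ,\qquad
H^2(Q_{16},\Gamma)\cong\Gamma_{Q_{16}}\cong\ZZ_2^2\ .
\ee

{\em The group $Q_8$.} A non-degenerate quadratic function on $\FF_2^4$ has level sets of sizes $6$
and $10$. Right multiplication gives an action of $\Alt_5$ on the 16 lifts. Elements of order $3$ and
$5$ fix no non-zero vector of $H^2$, so each fixes exactly one lift. By counting modulo $3$ and $5$,
this lift lies in the 10-set for order $3$ and in the 6-set for order $5$. The 6-set is then a single
orbit. The 10-set can only have orbits of size $5$ or $10$, and on an orbit of size $5$ an element of
order $3$ would have two fixed points. So the 10-set is a single orbit as well.

{\em The groups $2T$ and $2I$.} The stabilisers in these two orbits have orders $10$ and $6$, and are
self-normalising in $\Alt_5$. Any permutation of the 16 lifts that commutes with $\Alt_5$ is therefore
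trivial. In particular $2T/Q_8$ acts trivially on the lifts and on $H^2(Q_8,\Gamma)$, so restriction
gives $H^2(2T,\Gamma)\cong H^2(Q_8,\Gamma)$. Next, $H^1(\langle-1\rangle,U)=0$, so
$H^1(G,U)=H^1(G/\pm1,\Gamma/2\Gamma)$. Distinct Sylow 2-subgroups of $\Alt_5$ intersect trivially, so
restriction to the Sylow normaliser $\Alt_4$ is an isomorphism on this cohomology. The lifts of $2I$,
$2T$ and $Q_8$ are thus in bijection, compatibly with $\alpha$ and with right multiplication.

{\em The groups $Q_{16}$ and $2O$.} As $H^0(2T,\Gamma)=H^1(2T,\Gamma)=0$, the group $H^2(2O,\Gamma)$
consists of the invariants of an involution on $H^2(2T,\Gamma)=\ZZ_2^4$, and so is non-zero. It injects
into $H^2(Q_{16},\Gamma)$ as an $\FF_4$-subspace, and hence equals it. Both groups therefore have four
lifts. Right multiplication by an element of order $3$ has two orbits on them. Since $\alpha$ is not
constant, these orbits are its level sets.

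In all five cases anomaly-free lifts exist and form a single orbit under dualities, although
anomalous lifts exist too and satisfy level matching. This completes the proof of Theorem~1.

\section{Symmetries of irrational orbifolds}\label{sec:sym}

An orbifold may have symmetries that mix twisted and untwisted states, and it may come from a torus in
more than one way. Both happen for the rational model of \cite{GTVW}. We now show that neither can
happen in the irrational case.

\medskip
\noindent{\bf Theorem 2:} {\it Let $(\T,G)$ be an anomaly-free reduced pair with $\T$ irrational, and
let $\K=\T/G$.
\begin{itemize}
\item[\rm(i)] Every reduced pair whose orbifold is isomorphic to $\K$ is isomorphic to $(\T,G)$.
\item[\rm(ii)] If $N(G)$ is the normaliser of $G$ in $\Sym(\T)$, there is an exact sequence
\be\label{exact}
1\longrightarrow\hat G\longrightarrow\Sym(\K)\longrightarrow N(G)/G\longrightarrow1\ .
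\ee
\end{itemize}}

The nine isolated models are irrational. Indeed, if $g$ has order $5$, $8$ or $12$, then $\Pi_L$ is an
eigenspace of $g+g^{-1}$ with an irrational eigenvalue. In the other families all but countably many
members are irrational. Hence the 17 families are distinct loci in the K3 moduli space, and two of
them can meet only at rational models. If $G$ is non-abelian, then (i) and Theorem~1 show that $\K$ is
not a cyclic torus orbifold.

\subsection{Recovering the torus}

We first characterise the untwisted sector without reference to the orbifold construction. By spectral
flow it is enough to do so for NS-NS states.

\medskip
{\sl The untwisted sector $\T^G\subset\K$ is spanned by the coefficients of the operator products of
pairs of fields with irrational conformal weight.}

\medskip
To prove this, note that the twisted sectors carry no momentum, so all their weights are rational. The
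fields of irrational weight, and with them their products, thus lie in $\T^G$. Write
$\T=\bigoplus_\lambda\mathcal F_\lambda$ as a sum of Fock spaces. Suppose that a non-zero state
$\phi\in\T^G$ of definite weights is orthogonal to all such products. It has finitely many components
$\phi_\nu\in\mathcal F_\nu$, and we fix $\nu$ with $\phi_\nu\neq0$.

Since $\T$ is irrational, there is a $\QQ$-linear map $\pi:\RR\to\QQ$ with $\pi(1)=0$ for which the
rational quadratic form $q(\lambda)=\pi(\lambda_L^2)$ is non-zero. Infinitely many $\lambda\in\Gamma$
satisfy $q(\lambda)\,q(\nu-\lambda)\neq0$. As $1-g$ is injective for $g\ne1$, we can choose one for which
none of the vectors
\be
\lambda+g(\nu-\lambda)=(1-g)\lambda+g\nu\ ,\qquad g\neq1\ ,
\ee
is a momentum of $\phi$. For homogeneous $a\in\mathcal F_\lambda$ and $b\in\mathcal F_{\nu-\lambda}$, the
sums $\bar a=\sum_g ga$ and $\bar b=\sum_g gb$ lie in $\T^G$ and have irrational weights. Therefore
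\be
0=\langle\phi|\,\bar a(z,\bar z)\,|\bar b\rangle
=|G|\sum_{g}\langle\phi|\,a(z,\bar z)\,|gb\rangle
=|G|\,\langle\phi_\nu|\,a(z,\bar z)\,|b\rangle\ .
\ee
But the products of $\mathcal F_\lambda$ with $\mathcal F_{\nu-\lambda}$ span a non-zero oscillator
submodule of the irreducible module $\mathcal F_\nu$, hence all of it. This gives $\phi_\nu=0$, a
contradiction.

We can now prove the theorem. Suppose that $\K\cong\T'/G'$ with $(\T',G')$ reduced. Then $\T'$ is
irrational too, and the isomorphism maps $\T^G$ onto $\T'^{\,G'}$. So $\T'$ is a consistent theory
containing $\T^G$. By (O2) it is an orbifold of $\T$ by a subgroup of $G$. Every non-trivial subgroup
gives a K3 model (section~\ref{sec:red}), so the subgroup is trivial, and the isomorphism
$\T^G\to\T'^{\,G'}$ extends to an isomorphism $\T\to\T'$. It maps $G$ to $G'$, since these are the
pointwise stabilisers of the invariant subtheories. This proves (i).

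The same argument shows that any $s\in\Sym(\K)$ preserves $\T^G$, and that its restriction extends to
an automorphism of $\T$ which normalises $G$ and is unique modulo $G$. The extension lies in
$\Sym(\T)$, because $\T^G$ contains the $\N=(4,4)$ algebra and the spectral flow operators. We obtain a
homomorphism $\Sym(\K)\to N(G)/G$, whose kernel is $\hat G$ by (O2). It is onto: an element of $N(G)$
maps the orbifold by $G$ to an orbifold by $G$, and there is only one. This proves (ii).

\subsection{The generic symmetry groups}

Call a member of a family {\em generic} if $\T$ is irrational and $G_0=2.W^+(\Delta)$. The isolated
models are generic, and so are all but countably many members of each four-dimensional family.

Since $G\cap U=1$, we have $N(G)\cap U=U^G$. The image of $N(G)$ in $G_0$ consists of those elements of
$N_0$ that preserve the class of the lift. For a generic member this is all of $N_0$. Indeed, either
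the lift is unique, or $N_0=G$, or $G=Q_8\subset2T$, where we saw that $2T$ fixes every lift. Hence
\be
\Sym(\K)=\hat G\,.\,U^G.\,(N_0/G)\ .
\ee
The group $N_0$ is read off from (\ref{types}). The group $U^G$ is dual to $\Gamma_G$. This is
$\Gamma/(1-g)\Gamma$ for $G=\langle g\rangle$, and for the other groups it was found in
sections~\ref{sec:lifts} and~\ref{sec:five}, except in case (ii), where $L_G=\ZZ_2$ gives
$\Gamma_G=\ZZ_2^2$. The results are listed in table~\ref{tab}. For $\ZZ_3$ and $\ZZ_5$ the orders are
those of the groups $3^{1+4}:\ZZ_2$ and $5^{1+2}:\ZZ_4$ of \cite{GV}.

For $G=2I$ all three factors are trivial:

\medskip
{\sl The asymmetric orbifold of $\mathbb T^4$ by $SL_2(5)$ is a K3 model with trivial symmetry group.}

\medskip
Its spectrum is explicit. The maximal cyclic subgroups of $2I$ are six copies of $\ZZ_{10}$, ten of
$\ZZ_6$ and fifteen of $\ZZ_4$, and any two meet in the centre. Sorting the commuting pairs accordingly,
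as Ginsparg did at $c=1$ \cite{Ginsparg}, gives the partition function
\be
Z_{\T/2I}=\tfrac12\bigl(Z_{\T/\ZZ_{10}}+Z_{\T/\ZZ_6}+Z_{\T/\ZZ_4}-Z_{\T/\ZZ_2}\bigr)\ .
\ee
In particular the Witten index is $24$, as it must be.

\section{The non-abelian families and $\MM_{24}$}\label{sec:exc}

\noindent{\bf Theorem 3:} {\it The five isolated non-abelian orbifolds, and all but finitely many
members of the four other non-abelian families, have the symmetry groups given in table~\ref{tab} and
are not exceptional. Hence, with at most finitely many exceptions, a torus orbifold is exceptional if
and only if it is a cyclic torus orbifold.}

\medskip
This also settles whether non-cyclic orbifolds account for the remaining exceptional models. In
\cite{GV} there is a continuous family with a symmetry in the ${\rm Co}_0$ class 6O, whose generic member
is exceptional but is not a cyclic torus orbifold. By Theorem~3, such a member is not an orbifold of a
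torus by any finite group.

For the proof, let $P$ be the group of upper unitriangular $3\times3$ matrices over $\FF_4$, so that
\be
\B=P:\ZZ_3\ \subset\ PSL_3(4)=\MM_{21}\ \subset\ \MM_{24}\ .
\ee
All nine groups in the lower half of table~\ref{tab} embed in $\B$. For example, $\ZZ_2\times\Dih_8$
consists of the matrices whose two superdiagonal entries lie in $\FF_2$. The elements of $\B$ have order
at most four, and their numbers of fixed points are
\be\label{mathieu}
24,\ 8,\ 6,\ 4\qquad\text{for orders}\qquad 1,\ 2,\ 3,\ 4\ .
\ee
It is therefore enough to identify $\Sym(\K)$ and to show that $\Tr_{\bf 24}$ is given by
(\ref{mathieu}). We treat generic members first.

\subsection{Quantum symmetries}\label{sec:quantum}

If $s$ is a non-anomalous symmetry of order $n$, the Witten index of $\K/\langle s\rangle$ is \cite{GV}
\be
\frac1n\sum_{i,j=1}^n\Tr_{\bf 24}\bigl(s^{\gcd(i,j,n)}\bigr)\ .
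\ee
Suppose that $n\le4$ and that the orbifolds by all powers of $s$ are K3 models. Setting the index equal
to $24$ gives $\Tr_{\bf 24}(s)=8,6,4$ for $n=2,3,4$.

This applies to every $\chi\in\hat G$ when $G$ is non-abelian, since
$\K/\langle\chi\rangle=\T/\ker\chi$ and $\ker\chi\neq1$. It settles the six rows in which
$\Sym(\K)=\hat G$, and it gives the traces of $\hat G$ in the other three.

\subsection{The two $Q_8$ families}\label{sec:Q8}

The group (\ref{exact}) of a generic member acts throughout the family, with constant traces. We may
thus compute on the torus $\HH/L$ with vanishing B-field. Here $L=\ZZ+\ZZ i+\ZZ j+\ZZ k$ in type $A_1^3$,
and $L$ is the Hurwitz order in type $A_3$.

There are five untwisted RR ground states. The twisted ones have a basis labelled by the conjugacy
classes of elements $(\ell,a)$ of the space group $L\rtimes G$ with $a\neq1$. The characters of the space
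group form the group $\hat G\times Y$, where $Y=\Hom(L_G,U(1))$, and they act diagonally in this basis. A
translation $t\in X=(\HH/L)^G$ acts by $(\ell,a)\mapsto(\ell+(1-a)t,a)$. Therefore
\be\label{comm}
\hat G.\,U^G=(\hat G\times Y)\rtimes X\ ,\qquad [t,w](a)=w\bigl((1-a)t\bigr)\ ,
\qquad t\in X,\ w\in Y\ .
\ee
For each $a\in\{i,j,k\}$ there are four classes, labelled by $L/(1-a)L$. A translation $t\neq0$ moves all
of them, and a character $w\neq1$ sums to zero over them. For $a=-1$ the classes are the $G$-orbits in
$L/2L$. Thus, for $\chi\in\hat G$ and $(w,t)\neq(1,0)$,
\be\label{trace}
\Tr_{\bf 24}(\chi\,w\,t)=5+\sum_{\mathcal O}w(\mathcal O)\ ,
\ee
where the sum runs over the orbits $\mathcal O\subset L/2L$ with $\mathcal O+2t=\mathcal O$.

{\em Type $A_1^3$.} Here $L/2L=\FF_2^4$. There is one orbit each of Hamming weight $0$, $1$, $3$ and $4$,
and there are three of weight $2$. Both $X$ and $Y$ have order two, with $2t=(1,1,1,1)$ and
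$w=(-1)^{\rm weight}$. Since $(1-a)t$ always has even weight, $t$ and $w$ commute, and the group is
$\ZZ_2^4$. The translation fixes only the orbits of weight $2$. So (\ref{trace}) equals $5+3$ for $t$ and
$wt$, and $5+5-2$ for $w$. All involutions have trace $8$.

{\em Type $A_3$.} Let $\mathfrak p=(1+i)L$, so that $L_G=L/\mathfrak p=\FF_4$ and $X=\mathfrak p^{-1}/L$.
The orbits in $L/2L$ are the four points of $\mathfrak p/2L$ and the three non-trivial cosets of
$\mathfrak p$. A translation $t\ne0$ fixes only the latter three. So (\ref{trace}) equals $8$ if exactly
one of $t$ and $w$ is non-trivial, and $4$ if both are.

For $t\neq0$, the map $a\mapsto(1-a)t$ is an isomorphism $G/\pm1\to L/\mathfrak p$. The commutator in
(\ref{comm}) is thus a bilinear map $\FF_2^2\times\FF_2^2\to\FF_2^2$ without zero divisors. In suitable
bases it is the multiplication of $\FF_4$, and $\hat G.\,U^G\cong P$. The elements of trace $4$ are exactly
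those of order four, since $(wt)^2=[t,w]$.

The remaining generator $\omega$ is left multiplication by a unit of order three. It acts non-trivially
on each of $X$, $Y$ and $\hat G$, hence by scalars $u$, $v$ and $uv$ different from $1$. This forces $u=v$,
which is the action defining $\B$. Every element outside $P$ is conjugate to $\omega^{\pm1}$. As
$\K/\langle\omega\rangle=\T/2T$ is a K3 model, these elements have trace $6$.

\subsection{The $Q_{16}$ model}

The group $S=\Sym(\K)$ is a central extension of $U^G=\ZZ_2^2$ by $\hat G=\ZZ_2^2$. Let
$Q,Q'\subset Q_{16}$ be the two subgroups isomorphic to $Q_8$. Their images in $W^+(A_1A_3)=S_4$ are the
normal and a non-normal Klein group, so they have types $A_3$ and $A_1^3$. Let $\chi,\chi'\in\hat G$ have
kernels $Q$ and $Q'$. Then
\be
\K=(\T/Q)/\langle s\rangle=(\T/Q')/\langle s'\rangle
\ee
for involutions $s$ and $s'$, which have trace $8$ by section~\ref{sec:quantum}.

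An element of $S$ commutes with $\chi$. It therefore induces two symmetries $p$ and $ps$ of
$\K/\langle\chi\rangle=\T/Q$, which commute with $s$. Exactly one of them lies in $P=\hat Q.\,U^Q$. This
embeds $S/\langle\chi\rangle$ in $P$, and its image in $P/\hat Q=U^Q$ is the fixed space $U^G$ of $s$. In the
same way $S/\langle\chi'\rangle$ embeds in $\hat Q'.\,U^{Q'}=\ZZ_2^4$.

The group $P$ has exactly two maximal elementary abelian subgroups, $\hat Q\times X$ and $\hat Q\times Y$.
We claim that $s$ preserves each of them. On the five untwisted ground states of $\T/Q$, the involution
$s$ has trace $3$, since four of them survive in $\K$. It exchanges two of the three sectors twisted by
elements of order four. On the third it is not a scalar, because it acts non-trivially on $U^Q$; so its
trace there is at most $2$. Its trace on the seven states twisted by $-1$ is thus at least $3$. By
section~\ref{sec:Q8}, these states carry the trivial character of $P$, three non-trivial characters of $X$
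and three of $Y$. If $s$ exchanged the two subgroups, this trace would be $\pm1$. This proves the claim.

It follows that $U^G$ contains a non-trivial element of each of $X$ and $Y$. These lift to non-commuting
involutions in $P$, so $S/\langle\chi\rangle\cong\Dih_8$. Since $S/\langle\chi'\rangle$ is elementary abelian,
$\chi$ does not lie in the Frattini subgroup of $S$. Hence $S\cong\ZZ_2\times\Dih_8$, with centre $\hat G$ and
commutator subgroup $\langle\chi'\rangle$.

It remains to find the trace of an element $\sigma\in S\setminus\hat G$. Neither $\K$ nor $\T/Q'$ is a cyclic
torus orbifold. By the tables in \cite[section~4]{GV}, their involutions therefore have trace $8$ or $0$,
and their symmetries of order four have trace $4$ or $0$. So we need only show that
$\Tr_{\bf 24}(\sigma)\neq0$. As $\sigma$ is conjugate to $\sigma\chi'$, the $\chi'$-odd states do not
contribute. If $p\in\ZZ_2^4$ is the image of $\sigma$, the $\chi'$-even states give
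\be
\Tr_{\bf 24}(\sigma)=\tfrac12\bigl(\Tr_{\bf 24}(p)+\Tr_{\bf 24}(ps')\bigr)\ge\tfrac12(8+0)\ ,
\ee
where the traces on the right are taken in $\T/Q'$. Thus (\ref{mathieu}) holds for $S$.

\subsection{Special points}

Finally we show that the symmetry group jumps at only finitely many points of a four-dimensional family.
By Theorem~1, these families are the non-abelian geometric orbifolds of \cite{Wendland}. It is shown there
that each consists of the positive four-planes $\Pi\subset M\otimes\RR$, for a primitive sublattice
$M\subset\Gamma^{4,20}$ of signature $(4,1)$. Let $S_0$ be the pointwise stabiliser of $M$. If the line
orthogonal to $\Pi$ in $M\otimes\RR$ is irrational, then $\Sym(\K)=S_0$ by (O4). Only countably many lines
are rational, so $S_0$ is the generic group found above.

Suppose instead that the line is spanned by a primitive vector $v\in M$. Let $d$ be the exponent of $M^*/M$,
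and let $c$ bound $|e^2|$ for the vectors $e$ in a basis of the negative-definite lattice $M^\perp$. A lattice
vector $m$ that is orthogonal to $\Pi$ but not in $M^\perp$ projects to a non-zero element of
$M^*\cap\QQ v\subset\frac1d\ZZ v$. Hence $|m^2|\ge|v^2|/d^2$.

If $|v^2|>cd^2$, every symmetry of $\K$ must then map the chosen basis into $M^\perp$. It therefore preserves
$M$, and acts on it either trivially or as the reflection in $v$. The reflection preserves $M$ only if
$2v/v^2\in M^*$, which requires $|v^2|\le2d$. So $\Sym(\K)=S_0$ whenever $|v^2|>\max(cd^2,2d)$.

The isometries of $M$ that act trivially on $M^*/M$ extend to $\Gamma^{4,20}$. They have finite index in
${\rm O}(M)$, and hence finitely many orbits on the vectors of any given non-zero norm. The remaining vectors
$v$ thus give only finitely many K3 models. This completes the proof of Theorem~3.

\section{Conclusions}

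We have classified the K3 sigma-models that are orbifolds of a torus model by a finite group, and determined
the full symmetry group of every irrational one. The eight cyclic families are exceptional by \cite{GV}, while
the nine non-abelian families generically have symmetry groups inside $\MM_{21}\subset\MM_{24}$. The failure of
Mathieu symmetry found in \cite{GV} is thus a property of cyclic orbifolds, and not of torus orbifolds in
general.

Two questions are left open. We have not listed the finitely many special points of the four-dimensional
families, so we do not know whether any of them is exceptional without being a cyclic orbifold. We have also
considered only orbifolds by groups. It would be interesting to know which further K3 models arise from the
generalised orbifolds proposed in \cite{Volpato,AGV}, and whether the irrational weights again determine the
untwisted sector.

\appendix

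\section{Dependence of the anomaly on the lift}

We derive (\ref{quad}). The lift $x$ identifies the preimage of $G$ in $\Sym(\T)$ with $U\rtimes G$. The anomaly
of this compact group is a class $\beta\in H^4(B(U\rtimes G),\ZZ)$. Its restriction to $BU=K(\Gamma,2)$ is the level
of the $\mathfrak u(1)^8$ current algebra, which is the quadratic form $\pm\frac12\lambda^2$. The lift $x+t$ defines
a section of $B(U\rtimes G)\to BG$, and $\alpha(x+t)$ is the pull-back of $\beta$ along it.

Consider $E=B\bigl((U\times U)\rtimes G\bigr)$. It has four maps $m,p_1,p_2,p_0$ to $B(U\rtimes G)$, which send
$(u_1,u_2)$ to $u_1u_2$, $u_1$, $u_2$ and $1$. The class
\be
\gamma=m^*\beta-p_1^*\beta-p_2^*\beta+p_0^*\beta
\ee
vanishes on the two subspaces $u_1=1$ and $u_2=1$. The fibre of $E\to BG$ has no odd cohomology. In the Serre
spectral sequence, $H^4(E,\ZZ)$ therefore receives contributions only from $H^4(G,\ZZ)$, from
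$H^2(G,\Gamma\oplus\Gamma)$ and from the fourth cohomology of the fibre. The first two are detected on the two
subspaces. A class that vanishes on both is thus determined by its restriction to the fibre.

For $\gamma$ this restriction is $\pm(\lambda_1,\lambda_2)$. The class $\pm\,\iota_1\cup\iota_2$, where
$\iota_1,\iota_2\in H^2(E,\Gamma)$ are the tautological classes, has the same restriction and also vanishes on
both subspaces. Hence $\gamma=\pm\,\iota_1\cup\iota_2$. Pulling back along the section given by $(t,t')$ yields
(\ref{quad}).

\begin{thebibliography}{99}\small

\bibitem{EOT} T.~Eguchi, H.~Ooguri and Y.~Tachikawa, {\it Notes on the K3 surface and the Mathieu group $M_{24}$},
arXiv:1004.0956.

\bibitem{Gannon} T.~Gannon, {\it Much ado about Mathieu}, arXiv:1211.5531.

\bibitem{GHV} M.R.~Gaberdiel, S.~Hohenegger and R.~Volpato, {\it Symmetries of K3 sigma models}, arXiv:1106.4315.

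\bibitem{GV} M.R.~Gaberdiel and R.~Volpato, {\it Mathieu Moonshine and orbifold K3s}, arXiv:1206.5143.

\bibitem{Wendland} K.~Wendland, {\it Consistency of orbifold conformal field theories on K3}, hep-th/0010281.

\bibitem{Fujiki} A.~Fujiki, {\it Finite automorphism groups of complex tori of dimension two},
Publ.\ RIMS {\bf 24} (1988) 1.

\bibitem{Volpato} R.~Volpato, {\it On symmetries of $\N=(4,4)$ sigma models on $T^4$}, arXiv:1403.2410.

\bibitem{BTV} Z.K.~Baykara, H.-C.~Tarazi and C.~Vafa, {\it The quasicrystalline string landscape},
arXiv:2406.00129.

\bibitem{HMV} J.A.~Harvey, G.W.~Moore and C.~Vafa, {\it Quasicrystalline compactification},
Nucl.\ Phys.\ B {\bf 304} (1988) 269.

\bibitem{AGV} R.~Angius, S.~Giaccari and R.~Volpato, {\it Topological defects in K3 sigma models},
arXiv:2402.08719.

\bibitem{HM} J.A.~Harvey and G.W.~Moore, {\it An uplifting discussion of T-duality}, arXiv:1707.08888.

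\bibitem{FV} D.S.~Freed and C.~Vafa, {\it Global anomalies on orbifolds},
Commun.\ Math.\ Phys.\ {\bf 110} (1987) 349.

\bibitem{FLT} B.~Fraiman, V.~Larotonda and M.~Tartaglia, {\it Non-abelian asymmetric orbifolds with vanishing
one-loop vacuum energy}, arXiv:2607.15349.

\bibitem{DF} {\it Modular invariance and Dai-Freed anomalies of Type II asymmetric orbifolds}, arXiv:2612.19257.

\bibitem{NW} W.~Nahm and K.~Wendland, {\it A hiker's guide to K3}, hep-th/9912067.

\bibitem{BT} L.~Bhardwaj and Y.~Tachikawa, {\it On finite symmetries and their gauging in two dimensions},
arXiv:1704.02330.

\bibitem{DVVV} R.~Dijkgraaf, C.~Vafa, E.~Verlinde and H.~Verlinde, {\it The operator algebra of orbifold models},
Commun.\ Math.\ Phys.\ {\bf 123} (1989) 485.

\bibitem{Ostrik} V.~Ostrik, {\it Module categories over the Drinfeld double of a finite group},
Int.\ Math.\ Res.\ Not.\ (2003) 1507.

\bibitem{DS} A.~Davydov and D.~Simmons, {\it On Lagrangian algebras in group-theoretical braided fusion
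categories}, arXiv:1603.04650.

\bibitem{GK} D.~Gaiotto and J.~Kulp, {\it Orbifold groupoids}, arXiv:2008.05960.

\bibitem{Katsura} T.~Katsura, {\it Generalized Kummer surfaces and their unirationality in characteristic $p$},
J.\ Fac.\ Sci.\ Univ.\ Tokyo IA {\bf 34} (1987) 1.

\bibitem{Nikulin} V.V.~Nikulin, {\it Integral symmetric bilinear forms and some of their applications},
Math.\ USSR Izv.\ {\bf 14} (1980) 103.

\bibitem{Nipp} G.L.~Nipp, {\it Quaternary Quadratic Forms}, Springer (1991).

\bibitem{Brown} K.S.~Brown, {\it Cohomology of Groups}, Springer (1982).

\bibitem{GTVW} M.R.~Gaberdiel, A.~Taormina, R.~Volpato and K.~Wendland, {\it A K3 sigma model with
$\ZZ_2^8:M_{20}$ symmetry}, arXiv:1309.4127.

\bibitem{Ginsparg} P.~Ginsparg, {\it Curiosities at $c=1$}, Nucl.\ Phys.\ B {\bf 295} (1988) 153.

\end{thebibliography}

\end{document}
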